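\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}
\def\Prob{{\sf P}}
\def\ii{\mathrm i}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Weighted small balls for Gaussian fields]{SHARP SMALL BALL ASYMPTOTICS\\ FOR MULTIPARAMETER GAUSSIAN FIELDS\\ IN $L_2$-NORMS WITH NON-PRODUCT WEIGHTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Small ball probabilities, Brownian sheet, Fredholm determinant, spectral zeta function, Cram\'er--von Mises statistic}

\begin{abstract}
We obtain the sharp weighted $L_2$ small ball asymptotics for the Brownian sheet, and for tensor products of Green processes with separated boundary conditions, in every dimension and for every smooth positive weight. Whenever two weights give probabilities of the same order, the limit of their ratio is determined by the values of the weights at the vertices of the cube. We also find the lower tail of the multivariate Cram\'er--von Mises distribution for every smooth positive density.
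\end{abstract}

\maketitle

\section{Introduction}

Let $X(x)$, $x\in[0,1]^d$, be a centered Gaussian field with covariance $G_X$, and let $\psi$ be a positive weight. We study the probability $\Prob(\|X\|_\psi\le\eps)$ for small $\eps$, where
$$
\|X\|_\psi^2=\int_{[0,1]^d}X^2(x)\psi(x)\,dx.
$$
An asymptotic formula for it is called \emph{sharp} if its relative error tends to zero, and \emph{logarithmic} if this holds only for the logarithm of the probability. The subject is surveyed in \cite{NPe}.

The variable $\|X\|_\psi^2$ is distributed as $\sum\lambda_j\xi_j^2$, where the $\xi_j$ are independent standard Gaussian variables and the $\lambda_j$ are the eigenvalues of the operator $K$ with kernel $\sqrt{\psi(x)}\,G_X(x,y)\sqrt{\psi(y)}$. A sharp formula requires the asymptotics of $\ln\det(1+\lambda K)$, $\lambda\to\infty$, up to $o(1)$.

For $d=1$ the problem is well understood for \emph{Green} processes, whose covariance is the Green function of an ordinary differential operator; see Nazarov and Nikitin \cite{NN}. Nazarov and Pusev \cite{NPu} handled general weights by comparing the characteristic determinants of two boundary value problems. They showed that the comparison constant depends only on the endpoint values of the weights.

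Much less is known for $d\ge2$. The logarithmic asymptotics was found by Cs\'aki \cite{Cs} for the Brownian sheet, and by Karol', Nazarov and Nikitin \cite{KNN} for general tensor products. Sharp asymptotics were obtained by Fill and Torcaso \cite{FT} for unweighted Brownian sheets and their integrals, and by Rozovsky \cite{R1,R2} for two-parameter fields with explicit eigenvalues. These results rely on the eigenvalues of $K$ being products of one-dimensional eigenvalues. For a weight that is not a product this structure disappears. To our knowledge, the sharp asymptotics has then been unknown even for the two-parameter Brownian sheet.

Here we solve this problem for all $d$ and all smooth positive weights. We cover tensor products of Green processes of arbitrary orders, with boundary conditions separated in the main terms. We also cover the Brownian sheet and bridge generated by any smooth positive density, whose covariances are not tensor products.

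The difficulty is that high in the spectrum only the \emph{product} of the $d$ frequencies has to be large. Some frequencies stay bounded, so the weight cannot be frozen in all variables at once. We expand the resolvent to second order in each variable separately, and show that the remainders multiply. This continues $\tr K^s$ to a neighborhood of $s=0$. We then pass to the determinant by the Mellin transform, as in \cite{FT}. For related work on the leading pole of such zeta functions on a product of two closed manifolds, see Battisti \cite{Ba}.

We use the following notation. ``Smooth'' means $C^\infty$ on the closed cube, and a function is identified with the operator of multiplication by it. The letter $z$ denotes a vertex of the cube, $|z|=\sum z_i$, and $\mathbf 1=(1,\dots,1)$. We put $\mathcal S_\delta=\{-\delta\le\re s\le\frac12+\delta\}$. A function of $s$ is \emph{regular} if, for some $\delta>0$, it is holomorphic on $\mathcal S_\delta$ and is $O(e^{\epsilon|s|})$ there for every $\epsilon>0$.

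A smooth function on a cube, with values in a Banach space, expands in products of Chebyshev polynomials with rapidly decreasing coefficients. The $C^2$-norms of these polynomials grow polynomially. Hence a tensor product of bounded linear maps on $C^2[0,1]$ is defined and bounded on $C^\kappa$, where $\kappa$ depends only on the number of variables.

\section{The one-dimensional factors}

Let $L$ be a positive definite self-adjoint operator in $L_2(0,1)$ of the form $Ly=(-1)^ny^{(2n)}+L'y$, where $L'$ has order at most $2n-2$ and real bounded coefficients. Its domain consists of the functions $y\in W_2^{2n}(0,1)$ with
\begin{equation}\label{bc}
y^{(q_h)}(0)+\ldots=0,\qquad y^{(q'_h)}(1)+\ldots=0,\qquad h=1,\dots,n.
\end{equation}
Here $0\le q_1<\dots<q_n<2n$, and likewise for the $q'_h$. The dots stand for real linear combinations of lower derivatives at both endpoints. Put
\begin{equation}\label{gamma}
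\gamma_0=\frac1{2n}\sum_hq_h-\frac{2n-1}4,\qquad
\gamma_1=\frac1{2n}\sum_hq'_h-\frac{2n-1}4,\qquad
r(s)=\frac1{\pi(2ns-1)}.
\end{equation}
The numbers $\gamma_0/2$ and $\gamma_1/2$ are the exponents of \cite[Theorem 2]{NPu}.

We work with operators $A$ of two types. Each has a real orthonormal eigenbasis $e_k$ with eigenvalues $\mu_k$.

\emph{Type I.} Here $A=L$ and $k\in\mathbb N$. We put $p=1$, $a=\frac3{8n}$.

\emph{Type II.} Here $A(y_1,y_2)=(-y_2',y_1')$ acts in $L_2((0,1);\mathbb C^2)$, with $y_1(0)=y_2(1)=0$. Thus $k\in\mathbb Z+\frac12$, $\mu_k=\pi k$, $e_k=(\sin\pi kx,\cos\pi kx)$. We put $p=2$, $a=1$, $n=1$.

Let $N=\operatorname{sign}(A)|A|^a$, and let $\nu_k$ be its eigenvalues. For both types $|\mu_k|^p\asymp|k|^{2n}$ (see \cite[\S4]{Nai}), so $|\nu_k|\ge c|k|^{3/4}$. Define $\Lambda_ke_l=\ln(\mu_l/\mu_k)e_l$ if $\mu_l/\mu_k\in[\frac12,2]$, and $\Lambda_ke_l=0$ otherwise. For $\re s>\frac12$ and scalar $v,\widetilde v\in C^1[0,1]$ put
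$$
\ell^0_s(v)=\frac1p\sum_k|\mu_k|^{-ps}(ve_k,e_k),\qquad
\ell^1_s(v\otimes\widetilde v)=\frac1p\sum_k|\mu_k|^{-ps}(\widetilde v\Lambda_kve_k,e_k).
$$

\begin{lemma}\label{one}
{\rm(i)} $\|[N,v]\|\le C\|v\|_{C^1}$.

{\rm(ii)} The form $\ell^0_s(v)-r(s)\int_0^1v$ has a regular continuation. For type I, its first term equals $\gamma_0v(0)+\gamma_1v(1)$ at $s=0$.

{\rm(iii)} The bilinear form $\ell^1_s$ has a regular continuation.
\end{lemma}

\begin{proof}
We begin with type I. Let $\lambda=\zeta^{2n}$ be large, $|\arg\lambda|\le\pi-\epsilon$, and $R_\lambda=\lambda(L+\lambda)^{-1}$. Put $\omega_j=\exp\big(\ii\pi\frac{2j-n-1}{2n}\big)$, $j=1,\dots,n$, so that $\re(\omega_j\zeta)\ge c|\zeta|$. Put $\mathsf e(x)=e^{-c|\zeta|x}+e^{-c|\zeta|(1-x)}$. The kernel of $R_\lambda$ is
\begin{multline}\label{kernel}
\frac\zeta{2n}\sum_l\omega_l\Big(e^{-\omega_l\zeta|x-y|}+\sum_jc_{jl}e^{-\zeta(\omega_jx+\omega_ly)}+\sum_jc'_{jl}e^{-\zeta(\omega_j(1-x)+\omega_l(1-y))}\Big)\\
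+O\big(\mathsf e(x)\mathsf e(y)+|\zeta|^{-1}\big).
\end{multline}
Here $(c_{jl})=-U^{-1}\widetilde U$ with $U_{hj}=(-\omega_j)^{q_h}$, $\widetilde U_{hl}=\omega_l^{q_h}$, and $c'$ is defined in the same way by the $q'_h$. Up to row factors, $U$ is the Vandermonde matrix of the distinct numbers $e^{\ii\pi q_h/n}$, so it is invertible.

To check \eqref{kernel}, first let $L'=0$. The first exponentials give the kernel on the whole line. We add a combination of $e^{-\omega_j\zeta x}$ and $e^{-\omega_j\zeta(1-x)}$, and divide the conditions \eqref{bc} by $\zeta^{q_h}$ and $(-\zeta)^{q'_h}$. The resulting system is block diagonal up to $O(|\zeta|^{-1})$, with blocks $U$ and its analogue at $1$. Solving it gives \eqref{kernel}. In general we add $L'$ by the Neumann series. The composition of $L'$ with the resolvent just constructed has a kernel of size $O(|\zeta|^{-1})$ and norm $O(|\zeta|^{-2})$ in $L_\infty$. So the kernel of $R_\lambda$ changes by $O(|\zeta|^{-1})$.

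The main part of \eqref{kernel} is $O(|\zeta|e^{-c|\zeta||x-y|})$, and the remainder has operator norm $O(|\zeta|^{-1})$. Hence $\|[R_\lambda,v]\|\le C\min(1,\lambda^{-1/(2n)})\|v\|_{C^1}$ for $\lambda>0$. Since $a<\frac1{2n}$, assertion (i) follows from
$$
[L^a,v]=-\frac{\sin\pi a}\pi\int_0^\infty[R_\lambda,v]\,\lambda^{a-1}d\lambda.
$$

Integration of \eqref{kernel} over the diagonal gives
\begin{equation}\label{trace1}
\tr(vR_\lambda)=\frac{\zeta}{2n\sin\frac\pi{2n}}\int_0^1v+\gamma_0v(0)+\gamma_1v(1)+O(|\zeta|^{-1}\|v\|_{C^1}).
\end{equation}
Indeed, the coefficient of $v(0)$ is $-\frac1{2n}\tr(U^{-1}\widetilde US)$, where $S_{lj}=\omega_l/(\omega_l+\omega_j)$. The numbers $\pm\omega_l/\omega_j$ run through the $2n$-th roots of unity, and
$$
\sum_{\omega^{2n}=1,\ \omega\ne1}\frac{\omega^{q+1}}{\omega-1}=n-\frac12-q,\qquad0\le q<2n.
$$
Therefore $\widetilde US+US'=\operatorname{diag}(n-\frac12-q_h)\,U$, where $S'_{lj}=\omega_l/(\omega_l-\omega_j)$ for $l\ne j$ and $S'_{jj}=0$. This gives the value \eqref{gamma}. The other endpoint is symmetric.

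For $\frac1{2n}<\re s<1$ we have $\ell^0_s(v)=\frac{\sin\pi s}\pi\int\tr(vR_\lambda)\lambda^{-s-1}d\lambda$ along any ray with $|\arg\lambda|<\pi$. Substituting \eqref{trace1}, we get the continuation to $\re s>-\frac1{2n}$, the polar part, and the value at zero. The rays $\arg\lambda=\mp(\pi-\epsilon)$ give the growth bound. This proves (ii).

For type II, assertion (i) is evident. Moreover, $\ell_s^0(v)=\sum_{k>0}(\pi k)^{-2s}\int v$. So (ii) follows from the type I statement for $Ly=-y''$, $y(0)=y'(1)=0$, and $v=1$.

It remains to prove (iii). The matrix $v_{kl}=(ve_l,e_k)$ is symmetric. Interchanging $k$ and $l$, we get
$$
\ell^1_s(v\otimes\widetilde v)=\frac1{2p}\sum_{1/2\le\mu_l/\mu_k\le2}\big(|\mu_k|^{-ps}-|\mu_l|^{-ps}\big)\ln\frac{\mu_l}{\mu_k}\,v_{kl}\widetilde v_{kl}.
$$
This series is majorized by
$$
C|s|\sum_k|\mu_k|^{-p\re s}\nu_k^{-2}\sum_l(\nu_l-\nu_k)^2|v_{kl}\widetilde v_{kl}|.
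$$
The inner sum is bounded by (i). The outer sum converges for $\re s>-\frac1{4n}$.
\end{proof}

Now take $d$ operators $A_1,\dots,A_d$ of the same type. Objects related to $A_i$ carry the index $i$, which we omit in $\mu_{k_i}$ and $\nu_{k_i}$. For a multi-index $k$ and $\rho>0$ we introduce the following norms in the tensor product of the $d$ spaces:
$$
\|y\|_\theta=\|W_1^{\theta_1}\cdots W_d^{\theta_d}y\|,\qquad W_i=\big(1+\rho^2(N_i-\nu_{k_i})^2\big)^{1/2}.
$$
Here $\theta\in[-1,1]^d$ for type I, and $\theta\in[-1,\frac75]^d$ for type II.

\begin{lemma}\label{weights}
The operator norm of a smooth function $v$ with respect to $\|\cdot\|_\theta$ is at most $\max|v|+o(1)\|v\|_{C^\kappa}$ as $\rho\to0$, uniformly in $k$ and $\theta$.
\end{lemma}

\begin{proof}
By the Stein--Weiss interpolation theorem, the logarithm of this norm is convex in $\theta$. So we may assume that each $\theta_i$ is an endpoint of its range.

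Let $d=1$. For $\theta=\pm1$ we may replace $W$ by $\mathcal W=1+\ii\rho(N-\nu_k)$, since $|\mathcal W|=W$. By Lemma \ref{one}(i),
$$
\|\mathcal W^{\pm1}v\mathcal W^{\mp1}-v\|\le C\rho\|v\|_{C^1}.
$$
For type II and $\theta=\frac75$, denote by $w_l$ the eigenvalues of $W^{7/5}$. We have $v_{l+j,l}=\int v\cos\pi jx\,dx=O(j^{-2})\|v\|_{C^2}$ and
$$
|w_{l+j}/w_l-1|\le C\min(1,\rho|j|)+C\,1_{\{\rho|j|>1\}}(\rho|j|)^{7/5}/w_l.
$$
The first term contributes $O(\rho|\ln\rho|)\|v\|_{C^2}$ to $\|W^{7/5}vW^{-7/5}-v\|$, by the Schur test. The second contributes $O(\rho)\|v\|_{C^2}$ in the Hilbert--Schmidt norm.

Thus each of these conjugations differs from the identity by $o(1)$, as a map from $C^2[0,1]$ to bounded operators. The Chebyshev expansion gives the same for their tensor products on $C^\kappa$.
\end{proof}

\section{The asymptotics of the Fredholm determinant}

Let $\psi$ and $f$ be smooth and positive on $[0,1]^d$. We treat two cases together.

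\emph{Case I.} The covariance of $X$ is the product of the Green functions of operators $L_1,\dots,L_d$ as above, of orders $2n_1,\dots,2n_d$. Then
$$
K=\psi^{1/2}(L_1^{-1}\otimes\dots\otimes L_d^{-1})\psi^{1/2}.
$$
In this case we put $f\equiv1$.

\emph{Case II.} The field $X=\mathbb W_F$ has covariance $F(x\wedge y)$, where $F=Jf$ and $(Jv)(x)=\int_{[0,x]}v$. Then
$$
K=\psi^{1/2}JfJ^*\psi^{1/2}.
$$
In this case each $L_i$ denotes the operator of the Wiener process, so $n_i=1$, $\gamma_{i0}=-\frac14$, $\gamma_{i1}=\frac14$.

Put
$$
\gamma(z)=\prod_{i}\gamma_{iz_i},\qquad \gamma=\sum_z\gamma(z)=\prod_i(\gamma_{i0}+\gamma_{i1}).
$$
For $I\subset\{1,\dots,d\}$, let $K_{x_I}$ be the operator built in the same way in the variables outside $I$, with $x_I=(x_i)_{i\in I}$ fixed in $\psi$ and $f$. If no variables remain, it is the number $f(x)\psi(x)$. For smooth $w$ and $\re s>\frac12$ define
$$
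Z_I(s;w)=\int\tr\big(w(x_I,\cdot)K_{x_I}^s\big)\,dx_I,\qquad Z(s;w)=Z_\varnothing(s;w)=\tr(wK^s).
$$
We omit $w$ when $w\equiv1$.

\begin{theorem}\label{zeta}
For some $\delta>0$, each function $Z_I(s;w)\prod_{i\notin I}(2n_is-1)$ continues holomorphically to $\mathcal S_\delta$. The sum
\begin{equation}\label{ie}
\sum_I(-1)^{|I|}Z_I(s;w)\prod_{i\in I}r_i(s)
\end{equation}
has no poles in $\mathcal S_\delta$, and
\begin{equation}\label{vertex}
Z(0;w)=\sum_z\gamma(z)w(z).
\end{equation}
Outside fixed neighborhoods of its poles, $Z(s;w)/\sin\pi s=O(e^{-c|s|})$ in $\mathcal S_\delta$. This bound is uniform over weights $\psi$ that are bounded in $C^\infty$ and bounded away from zero.
\end{theorem}

\begin{proof}
Multiplying $\psi$ or $f$ by a constant $c$ multiplies all the $Z_I$ by $c^s$. So we assume $\psi,f\le1$.

\emph{Step 1. A formula for the trace.} Take the $A_i$ of type I or II according to the case. Put $A=\bigotimes A_i$, $e_k=\bigotimes e_{k_i}$ and $\mu_k=\prod\mu_{k_i}$. In case I let $Q=\psi$, $\Sigma=1$, $\Pi=1$. In case II let
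$$
Q=\begin{pmatrix}\psi&0\\0&f\end{pmatrix},\qquad\Sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix}
$$
act on an additional factor $\mathbb C^2$, and let $\Pi$ be the tensor product of the projections $(y_1,y_2)\mapsto(y_1,0)$. We write $[\,\cdot\,]_{11}$ for the upper left block with respect to the additional factor $\mathbb C^p$. Then
$$
T(\lambda):=\tr\big(w\lambda K(1+\lambda K)^{-1}\big)=\sum_k\big(w\,[Q(Q+\lambda^{-1/p}\Sigma A)^{-1}]_{11}e_k,\Pi e_k\big).
$$
In case I this is immediate. In case II the block equals $\psi(\psi+\lambda^{-1}Af^{-1}A)^{-1}$. It is of trace class and commutes with $\Pi$, and $Af^{-1}A=(JfJ^*)^{-1}$ on the range of $\Pi$.

In case II the block is unchanged when $A$ is replaced by $-A$. Hence, in both cases, we may replace $\lambda^{-1/p}A$ in the $k$-th term by $uA/\mu_k$, where $u=|\mu_k|\lambda^{-1/p}$. Put
$$
V=1-Q,\qquad g(u)=(1+u\Sigma)^{-1},\qquad E=g(uA/\mu_k),\qquad B=(1-VE)^{-1}V.
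$$
We have $Q(E^{-1}-V)^{-1}=E+(E-1)BE$, and $E$ acts on $\mathbb C^p\otimes e_k$ as $g(u)$. So the $k$-th term equals
\begin{equation}\label{bk}
\frac{(we_k,\Pi e_k)}{1+u^p}+b_k(u),\qquad b_k(u)=\big(w\,[(E-1)Bg(u)]_{11}e_k,\Pi e_k\big).
\end{equation}
The first summands add up to the function $T$ corresponding to $\psi=f=1$.

By Lemma \ref{weights}, we can fix small $\rho,\phi>0$ such that $V$ has norm at most $\cos^2\phi$ with respect to every $\|\cdot\|_\theta$, and the same holds for its restrictions to all slices. From now on $u$ is complex, $|\arg u|\le\phi$.

\emph{Step 2. Interpolation between $A_i$ and $\mu_{k_i}$.} For real $m\ne0$ and $t\in[0,1]$ define a random number $m^{[t]}$ as follows. If $m\in[\frac12,2]$, it equals $m^t$. Otherwise it equals $m$ with probability $t^2$, and $1$ with probability $1-t^2$. For $t\in[0,1]^d$, let $E(u,t)$ act on $\mathbb C^p\otimes e_l$ as the expectation of
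$$
g\big(u\,m_1^{[t_1]}\cdots m_d^{[t_d]}\big),\qquad m_i=\mu_{l_i}/\mu_{k_i},
$$
with independent factors. Then $E(u,\mathbf 1)$ is the operator $E$ above, and $\|E(u,t)\|\le1/\cos\phi$ in all the norms. We define $B(u,t)$ and $b_k(u,t)$ by the previous formulas. By the Neumann series, $B$ is bounded in all the norms $\|\cdot\|_\theta$, uniformly in $k,u,t$. Both $E$ and $B$ are holomorphic in $u$ and smooth in $t$, and
\begin{equation}\label{dB}
\partial_{t_i}B=B(\partial_{t_i}E)B.
\end{equation}

Let $\eta=\frac15\min a_i$. We identify $W_i$ with its eigenvalue on $e_l$. Since the $|\nu_l|$ are bounded away from zero,
$$
\min(1,|m_i-1|)\le C(W_i/|\nu_{k_i}|)^{4/5},\qquad|m_i|^{\pm\eta}\le CW_i^{1/5}.
$$
If $m_i\in[\frac12,2]$, then $\partial_{t_i}$ acts as $\ln m_i\cdot u\partial_u$. Otherwise it acts only on the probabilities, and $|m_i-1|\ge\frac12$. Further, $u\partial_ug=g(g-1)$, $|g|\le C\min(1,|u|^{-1})$ and $|g-1|\le C\min(1,|u|)$. Therefore, block by block,
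\begin{equation}\label{E}
\begin{aligned}
|(u\partial_u)^j\partial_t^\alpha E|&\le C\prod_i\Big(\frac{W_i}{|\nu_{k_i}|}\Big)^{4\alpha_i/5}\min\Big(1,|u|^{-\eta}\prod_iW_i^{1/5}\Big),\\
|(u\partial_u)^j\partial_t^\alpha(E-1)|&\le C\prod_i\Big(\frac{W_i}{|\nu_{k_i}|}\Big)^{4\alpha_i/5}\min\Big(1,|u|^{\eta}\prod_iW_i^{1/5}\Big).
\end{aligned}
\end{equation}

\emph{Step 3. The expansion.} For type II, the projection of $e_{k_i}$ on the first component is $\frac12(e_{k_i}-e_{-k_i})$. Hence
$$
\Pi e_k=p^{-d}\sum_{I_3}(-1)^{|I_3|}e_{k^*},
$$
where $k^*$ is obtained from $k$ by changing the signs of $k_i$, $i\in I_3$. In case I only $I_3=\varnothing$ occurs. For $i\in I_3$ we keep $t_i=1$. In every other variable $t_i$ we apply the formula
$$
b(1)=b(0)+b'(0)+\int_0^1(1-t_i)b''(t_i)\,dt_i.
$$
Let $I_0,I_1,I_2$ be the sets of those $i$ for which the first, the second and the third term is taken. Put $I_{01}=I_0\cup I_1$ and $I_{23}=I_2\cup I_3$. By \eqref{dB}, each partition $(I_0,I_1,I_2,I_3)$ gives finitely many expressions
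\begin{equation}\label{chain}
\big(w\,[\partial_t^{\alpha^0}(E-1)\,B\,(\partial_t^{\alpha^1}E)\,B\cdots(\partial_t^{\alpha^j}E)\,B\,g(u)]_{11}e_k,e_{k^*}\big).
\end{equation}
The total order of differentiation in $t_i$ is $1$ for $i\in I_1$, is $2$ for $i\in I_2$, and is $0$ otherwise.

Here $t_i=0$ for $i\in I_{01}$. So $E$ acts only in the variables of $I_{23}$, and $B$ is multiplication by a smooth operator-valued function of $x_{I_{01}}$. Neither depends on $k_{I_{01}}$. For $i\in I_1$ we have $\partial_{t_i}E=\Lambda_{k_i}\otimes u\partial_uE$, because $t^2$ has zero derivative at $0$. The same rule applies to mixed derivatives. Thus each $\Lambda_{k_i}$, $i\in I_1$, occurs exactly once in \eqref{chain}.

Rename $x_i$ as $\widetilde x_i$ in all factors to the left of $\Lambda_{k_i}$, and delete $\Lambda_{k_i}$. Then take the matrix element in the variables of $I_{23}$ only. We obtain a smooth scalar function $\sigma(x_{I_{01}},\widetilde x_{I_1})$, which depends also on $u$, $t_{I_2}$ and $k_{I_{23}}$. Expression \eqref{chain} is the value at $\sigma$ of the tensor product of the forms
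\begin{equation}\label{forms}
v\mapsto(ve_{k_i},e_{k_i}),\ \ i\in I_0;\qquad v\otimes\widetilde v\mapsto(\widetilde v\Lambda_{k_i}ve_{k_i},e_{k_i}),\ \ i\in I_1.
\end{equation}
This is clear if each factor is a constant operator times a product of functions of single variables. In general it follows by Chebyshev expansion of the factors.

\emph{Step 4. The main estimate.} We claim that for every $\kappa$
\begin{equation}\label{main}
\|\sigma\|_{C^\kappa}\le C_\kappa\min\big(|u|^\eta,|u|^{-p(1+\eta)/2}\big)\prod_{i\in I_{23}}|k_i|^{-6/5}.
\end{equation}
We use the norms $\|\cdot\|_\theta$ and the bounds \eqref{E} in the variables of $I_{23}$. By Lemma \ref{weights} and the identity $\partial_xB=(1+BE)(\partial_xV)(1+EB)$, all $x$-derivatives of $w$ and $B$ are uniformly bounded in these norms. The other factors do not depend on $x$.

In one chosen factor we use the second entry of the minimum in \eqref{E}, and in all others the first entry. For $|u|\le1$ we choose the factor containing $E-1$, and gain $|u|^\eta$. For $|u|\ge1$ we choose any differentiated factor. Together with $g(u)$ it gives $|u|^{-1-\eta}$. If no factor is differentiated, we write $(E-1)B=QEB-V$. The first term again gives $|u|^{-1-\eta}$, and $[Vg(u)]_{11}=(1-\psi)/(1+u^p)$. This accounts for the dependence on $u$ in \eqref{main}.

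The vector $e_k$ has norm $1$ for every $\theta$. Start with $\theta_i=1$ for $i\in I_2$ and $\theta_i=\frac75$ for $i\in I_3$, and apply the factors from right to left. For $i\in I_2$, the index $\theta_i$ decreases in total by at most $\frac85+\frac15$, so it stays in the admissible range. We gain $|\nu_{k_i}|^{-8/5}\le C|k_i|^{-6/5}$. The final pairing costs nothing in this variable, since $W_i=1$ on $e_{k^*}$. For $i\in I_3$, the index decreases by at most $\frac15$. Since $W_i\asymp|k_i|$ on $e_{k^*}$, the final pairing gains $|k_i|^{-6/5}$. This proves \eqref{main}.

\emph{Step 5. The continuation.} For a fixed partition put
$$
\widehat\sigma(s)=\frac{(-1)^{|I_3|}}{p^{|I_{23}|}}\sum_\sigma\sum_{k_{I_{23}}}\prod_{i\in I_{23}}|\mu_{k_i}|^{-ps}\int\prod_{i\in I_2}(1-t_i)\int_0^\infty\sigma\,u^{ps-1}\,du\,dt_{I_2},
$$
where the first sum runs over the expressions \eqref{chain}. Take a small $\delta<\eta/2$; then $2n_i\delta<\frac15$. By \eqref{main}, $\widehat\sigma$ is holomorphic on $\mathcal S_\delta$ with values in every $C^\kappa$. Turning the ray of integration to $\arg u=\pm\phi$, we get $\|\widehat\sigma(s)\|_{C^\kappa}=O(e^{-\phi|\im s|})$.

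For $\frac12<\re s\le\frac12+\delta$ we have $Z(s;w)=\frac{\sin\pi s}\pi\int_0^\infty T(\lambda)\lambda^{-s-1}d\lambda$. We integrate \eqref{bk} term by term. This is allowed by \eqref{main}, since the forms \eqref{forms} are uniformly bounded and $\sum|\mu_k|^{-p\re s}<\infty$. With $\ell_{i,s}(v)=\tr(vL_i^{-s})$, we obtain
\begin{equation}\label{Z}
Z(s;w)=\Big(\bigotimes_i\ell_{i,s}\Big)(w)+\frac{p\sin\pi s}\pi\sum_{I_0,\dots,I_3}\Big(\bigotimes_{i\in I_0}\ell^0_{i,s}\otimes\bigotimes_{i\in I_1}\ell^1_{i,s}\Big)\big(\widehat\sigma(s)\big).
\end{equation}
Lemma \ref{one} now gives the continuation and the growth bound. The constants depend on $\psi$ only through its lower bound and finitely many derivatives. At $s=0$ the second term vanishes, and the first equals \eqref{vertex}.

Finally, write \eqref{Z} for $K_{x_I}$. Its terms correspond to the partitions with $I_0\supset I$, and they contain the same functions $\widehat\sigma$, with $x_I$ fixed. This gives the continuation of $Z_I$. It also shows that \eqref{ie} is obtained from \eqref{Z} by subtracting the form $r_i(s)\int_0^1v$ from each $\ell_{i,s}$ and each $\ell^0_{i,s}$. These differences have no poles.
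\end{proof}

Define
$$
\Phi(\lambda)=\sum_{n\in\{n_1,\dots,n_d\}}\operatorname*{Res}_{s=1/(2n)}\frac{\pi\lambda^sZ(s)}{s\sin\pi s}=\sum_n\lambda^{\frac1{2n}}P_n(\ln\lambda).
$$
The degree of the polynomial $P_n$ is less than the number of indices $i$ with $n_i=n$, so $\Phi$ has $d$ coefficients. Since \eqref{ie} has no poles, they are all expressed through the slices $Z_I$, $I\ne\varnothing$.

Let $\beta=\max_i\frac1{2n_i}$, and let $d_*$ be the number of indices where this maximum is attained. Define the constants $C_i$ and $C_X$, which do not depend on the weights, by
$$
\ln C_i=\frac d{ds}\tr L_i^{-s}\Big|_{s=0},\qquad\ln C_X=\sum_i\ln C_i\prod_{j\ne i}(\gamma_{j0}+\gamma_{j1}).
$$

\begin{theorem}\label{det}
As $\lambda\to+\infty$,
\begin{equation}\label{D}
\mathcal D(\lambda):=\ln\det(1+\lambda K)=\Phi(\lambda)+\gamma\ln\lambda+\ln\Theta+O(\lambda^{-\delta}),
\end{equation}
where
$$
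\Theta=C_X\prod_z\big(\psi(z)f(z)^{(-1)^d}\big)^{\gamma(z)}.
$$
Moreover, $\Phi(\lambda)\sim c\lambda^\beta\ln^{d_*-1}\lambda$ with $c>0$. If all $n_i$ equal $n$, then
\begin{equation}\label{lead}
\Phi(\lambda)\sim\frac{\vartheta\,\lambda^\beta\ln^{d-1}\lambda}{(2\pi n)^{d-1}(d-1)!\,\sin\pi\beta},\qquad\vartheta=\int(f\psi)^\beta dx.
\end{equation}
\end{theorem}

\begin{proof}
By Mellin inversion,
$$
\mathcal D(\lambda)=\frac1{2\pi\ii}\int_{\re s=\frac12+\delta}\frac{\pi\lambda^sZ(s)}{s\sin\pi s}\,ds.
$$
Theorem \ref{zeta} allows us to move the line to $\re s=-\delta$. This gives \eqref{D} with $\gamma=Z(0)$ and $\ln\Theta=Z'(0)$.

We compute $Z'(0)$ by varying the weight, as in the usual proof of the Polyakov formula (see \cite{OPS}). Mark the objects related to the weight $\psi^\tau$, $0\le\tau\le1$, by the superscript $(\tau)$. The derivative $\partial_\tau\mathcal D^{(\tau)}$ is the function $T^{(\tau)}$ with $w=\ln\psi$. Taking Mellin transforms, we get
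$$
Z^{(1)}(s)-Z^{(0)}(s)=s\int_0^1Z^{(\tau)}(s;\ln\psi)\,d\tau.
$$
By the uniformity in Theorem \ref{zeta}, this identity continues to $s=0$. By \eqref{vertex}, the weight $\psi$ adds $\sum_z\gamma(z)\ln\psi(z)$ to $Z'(0)$.

In case II with $\psi=1$, the operator $JfJ^*$ has the same eigenvalues as $f^{1/2}J^*Jf^{1/2}$. This is case I for time-reversed Wiener processes and the weight $f$. The corresponding exponents are $(-1)^d\gamma(z)$. Finally, for $\psi=f=1$ we have $Z(s)=\prod\tr L_i^{-s}$, and so $Z'(0)=\ln C_X$.

The last product has a pole of order exactly $d_*$ at $\beta$, with positive leading coefficient. By the minimax principle, the weights change the eigenvalues by factors bounded above and below. Hence $\Phi\asymp\lambda^\beta\ln^{d_*-1}\lambda$ for all weights, which identifies its leading term. If all $n_i$ equal $n$, then \eqref{ie} and induction on $d$ give $Z(s)\sim\vartheta\,r(s)^d$ as $s\to\beta$. This implies \eqref{lead}.
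\end{proof}

\section{Small ball asymptotics and comparison of weights}

The function $\Phi$ is concave on a half-line $[\lambda_0,\infty)$. For small $\eps$ define $\lambda_\eps>\lambda_0$ and $\mathcal E(\eps)$ by
$$
\Phi'(\lambda_\eps)=\eps^2,\qquad\mathcal E(\eps)=\tfrac12\big(\Phi(\lambda_\eps)-\eps^2\lambda_\eps\big).
$$

\begin{theorem}\label{ball}
In cases I and II, for any smooth positive weight $\psi$,
$$
\Prob(\|X\|_\psi\le\eps)\sim\frac{\exp(-\mathcal E(\eps))}{\eps\sqrt{\pi(1-\beta)\,\Theta\,\lambda_\eps^{1+\gamma}}},\qquad\eps\to0.
$$
\end{theorem}

\begin{proof}
We use the theorem of Sytaya \cite{Sy}; see also \cite[Theorem 2]{NPe}. It states that for any summable sequence $\lambda_j>0$ and $\mathcal D(\lambda)=\sum\ln(1+\lambda\lambda_j)$,
$$
\Prob\Big(\sum\lambda_j\xi_j^2\le\eps^2\Big)\sim\frac{\exp\big(-\frac12(\mathcal D(\lambda_*)-\eps^2\lambda_*)\big)}{\sqrt{-\pi\lambda_*^2\mathcal D''(\lambda_*)}},\qquad\text{where }\mathcal D'(\lambda_*)=\eps^2.
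$$
We have $\mathcal D\sim\Phi$, and $\mathcal D'$, $\mathcal D''$ are monotone. By the monotone density theorem for regularly varying functions, $\mathcal D'\sim\Phi'$ and $\mathcal D''\sim\Phi''$. Hence $\lambda_*\sim\lambda_\eps$ and $-\lambda_*^2\mathcal D''(\lambda_*)\sim(1-\beta)\eps^2\lambda_\eps$.

On $[\lambda_0,\infty)$ the functions $\mathcal D-\eps^2\lambda$ and $\Phi-\eps^2\lambda$ attain their maxima at $\lambda_*$ and $\lambda_\eps$. The difference of the maxima therefore lies between the values of $\mathcal D-\Phi$ at these two points. By \eqref{D}, both values equal $\ln(\Theta\lambda_\eps^\gamma)+o(1)$.
\end{proof}

\begin{corollary}\label{comp}
Let $\Phi_1,\Phi_2$ correspond to the same field $X$ and to smooth positive weights $\psi_1,\psi_2$. If $\Phi_1\equiv\Phi_2$, then
$$
\lim_{\eps\to0}\frac{\Prob(\|X\|_{\psi_1}\le\eps)}{\Prob(\|X\|_{\psi_2}\le\eps)}=\prod_{z\in\{0,1\}^d}\left(\frac{\psi_2(z)}{\psi_1(z)}\right)^{\gamma(z)/2}.
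$$
Otherwise the limit is $0$ or $\infty$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{ball}. For the second, we may assume that $\Phi_1-\Phi_2\ge\lambda^c$ for large $\lambda$, with $c>0$. Evaluating $\Phi_1-\eps^2\lambda$ at the maximum point of $\Phi_2-\eps^2\lambda$, we see that $\mathcal E_1-\mathcal E_2$ exceeds a positive power of $1/\eps$. The remaining factors lie between two powers of $\eps$.
\end{proof}

\begin{rem}
For $d=1$ the condition $\Phi_1\equiv\Phi_2$ means that the two values of $\vartheta$ agree, and Corollary \ref{comp} reduces to \cite[Theorem 2]{NPu} for smooth weights. In dimension $d$ there are $d$ coefficients to match.
\end{rem}

We turn to examples. The constants $C_i$ are read from \eqref{D} with $d=1$. For the Wiener process and the Brownian bridge the determinants are $\cosh\sqrt\lambda$ and $\sinh\sqrt\lambda/\sqrt\lambda$, so $C_i=\frac12$. The bridge has $\gamma_0=\gamma_1=-\frac14$. The Wiener process integrated $n-1$ times from zero has $q_h=h-1$ and $q'_h=n+h-1$, so $\gamma_1=-\gamma_0=\frac n4$. This gives the following statement.

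\begin{proposition}
Let $d\ge2$. For the Brownian sheet integrated $n_i-1\ge0$ times in the variable $x_i$, $i=1,\dots,d$, Theorem \ref{ball} holds with
$$
\gamma=0,\qquad\ln\Theta=\frac{n_1\cdots n_d}{4^d}\sum_z(-1)^{d-|z|}\ln\psi(z).
$$
For the Brownian pillow, that is, the tensor product of $d$ bridges, it holds with
$$
\gamma=\big(-\tfrac12\big)^d,\qquad\ln\Theta=-d\big(-\tfrac12\big)^{d-1}\ln2+\big(-\tfrac14\big)^d\sum_z\ln\psi(z).
$$
\end{proposition}

For $d=2$ all the coefficients come from one-dimensional problems.

\begin{proposition}
Let $\mathbb W$ be the Brownian sheet on $[0,1]^2$. Denote by $Y$ the constant term of the Laurent series of $Z_{\{1\}}+Z_{\{2\}}$ at $s=\frac12$. Put $\vartheta=\int\sqrt\psi$ and $\vartheta_1=2\pi Y-\int\sqrt\psi\ln\psi$, and let $t$ be the large root of
$$
t-2\ln t=2\ln\frac\vartheta{4\pi\eps^2}+\frac{\vartheta_1}\vartheta.
$$
Then
$$
\Prob(\|\mathbb W\|_\psi\le\eps)\sim\left(\frac{\psi(0,1)\psi(1,0)}{\psi(0,0)\psi(1,1)}\right)^{\frac1{32}}\frac{\sqrt{2\pi}\,\eps}{\vartheta\,|\ln\eps|}\exp\left(-\frac{\vartheta^2\,t(t-4)}{32\pi^2\eps^2}\right).
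$$
\end{proposition}

\begin{proof}
By \eqref{ie}, the polar part of $Z$ is that of $r(s)(Z_{\{1\}}+Z_{\{2\}})-r(s)^2\int\psi^s$. It equals $\frac1{4\pi^2}\big(\vartheta(s-\frac12)^{-2}+\vartheta_1(s-\frac12)^{-1}\big)$. Hence
$$
\Phi(\lambda)=\frac{\sqrt\lambda}{2\pi}\big(\vartheta(\ln\lambda-2)+\vartheta_1\big).
$$
With $t=\ln\lambda_\eps+\vartheta_1/\vartheta$ we get $\sqrt{\lambda_\eps}=\vartheta t/(4\pi\eps^2)$ and $t\sim4|\ln\eps|$. It remains to apply Theorem \ref{ball}.
\end{proof}

\section{Pinned sheets and the Cram\'er--von Mises statistic}

In case II suppose that $\int f=1$. The pinned sheet
$$
\mathbb B_F(x)=\mathbb W_F(x)-F(x)\mathbb W_F(\mathbf 1)
$$
has covariance $F(x\wedge y)-F(x)F(y)$. It is the limit of the empirical process of a sample with density $f$. We compare it with $\mathbb W_F$ through a rank one perturbation determinant; see \cite{Na} for this device in small ball problems.

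\begin{theorem}\label{bridge}
Let $d\ge2$, let $f,\psi$ be smooth and positive, and put $\vartheta=\int\sqrt{f\psi}$. Then
$$
\Prob(\|\mathbb B_F\|_\psi\le\eps)\sim\frac{\sqrt\vartheta}{2^{d/2}\eps}\left(\frac{\psi(\mathbf 1)}{f(\mathbf 1)}\right)^{\frac14}\Prob(\|\mathbb W_F\|_\psi\le\eps),\qquad\eps\to0.
$$
\end{theorem}

\begin{proof}
Let $S=\psi^{1/2}Jf^{1/2}$, and let $P$ be the projection on the unit vector $f^{1/2}$. The fields $\psi^{1/2}\mathbb W_F$ and $\psi^{1/2}\mathbb B_F$ are the images of white noise under $S$ and $S(1-P)$. By Cramer's rule, pinning multiplies the Fredholm determinant by
$$
\Delta(\lambda)=\big((1+\lambda S^*S)^{-1}f^{1/2},f^{1/2}\big).
$$
Completing squares, we obtain
\begin{equation}\label{var}
\Delta(\lambda)=\max_v\int\Big(2v-\frac{v^2}f-\lambda\psi(Jv)^2\Big)=\min_h\int\Big(f(1-J^*h)^2+\frac{h^2}{\lambda\psi}\Big).
\end{equation}

Put $\zeta^2=\lambda f(\mathbf 1)\psi(\mathbf 1)$ and $y=(1+\zeta^2J^*J)^{-1}1$. For $k\in(\mathbb Z+\frac12)^d$ let $c_k=(\zeta+\ii\pi^dk_1\cdots k_d)^{-1}$. Expanding in the eigenfunctions of $J^*J$ and writing $\xi=\mathbf 1-x$, we find
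$$
\zeta Jy=\sum_k\re c_k\,e^{\ii\pi k\cdot\xi},\qquad-\ii^dy=\sum_k\im c_k\,e^{\ii\pi k\cdot\xi}.
$$
The moduli of both series are even in each $\xi_i$. By the Parseval identity, the measure $\mathfrak m=(y^2+\zeta^2(Jy)^2)\,dx$ has mass
\begin{equation}\label{mass}
\Delta_0=\int y=\sum_k|c_k|^2\sim\frac{\ln^{d-1}(\zeta^2)}{\pi^{d-1}(d-1)!\,\zeta}.
\end{equation}
The last relation follows from \eqref{lead}, since the sum equals $2^d\mathcal D'(\zeta^2)$ for $\psi=f=1$.

We claim that $\mathfrak m/\Delta_0$ concentrates at the vertex $\mathbf 1$. For $k'=k+(1,0,\dots,0)$ we have $|c_{k'}-c_k|\le|c_k|/|k_1+1|$. Therefore
$$
\int|1-e^{\ii\pi\xi_1}|^2d\mathfrak m=\sum_k|c_{k'}-c_k|^2\le\sum_k\frac{|c_k|^2}{(k_1+1)^2}=o(\Delta_0).
$$
Indeed, by \eqref{mass} in dimension $d-1$, each fixed $k_1$ contributes only $O(\zeta^{-1}\ln^{d-2}\zeta)$. The same argument applies to the other coordinates, and the claim follows.

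Now substitute $v=f(\mathbf 1)y$ and $h=\zeta^2Jy$ into \eqref{var}; note that $1-J^*h=y$. By the claim, both integrals equal $f(\mathbf 1)\Delta_0(1+o(1))$. Together with \eqref{lead}, this gives
$$
\Delta(\lambda)\sim f(\mathbf 1)\Delta_0\sim\frac{2^d}\vartheta\left(\frac{f(\mathbf 1)}{\psi(\mathbf 1)}\right)^{\frac12}\Phi'(\lambda).
$$
In particular, $\Delta$ varies regularly. So the proof of Theorem \ref{ball} applies to $\mathbb B_F$ with $\Theta\Delta(\lambda_\eps)$ in place of $\Theta$. Since $\Phi'(\lambda_\eps)=\eps^2$, the theorem follows.
\end{proof}

The multivariate Cram\'er--von Mises statistic converges in law to $\omega_F^2=\int\mathbb B_F^2\,dF$; see \cite{CC} for the uniform case. For $d\ge2$ this law depends on $F$. We apply Theorems \ref{ball} and \ref{bridge} with $\psi=f$. Then $\vartheta=1$ and $\ln\lambda_\eps\sim4|\ln\eps|$, and we arrive at the following result.

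\begin{proposition}
Let $d\ge2$, and let $F$ have a smooth positive density $f$ on $[0,1]^d$. Then
$$
\Prob(\omega_F^2\le\eps^2)\sim\frac{2^{\frac{3-d}2}(d-1)!}{\sqrt{\pi\Theta}}\left(\frac\pi{2|\ln\eps|}\right)^{d-1}\exp(-\mathcal E(\eps)),\qquad\eps\to0.
$$
Here $\mathcal E$ corresponds to case II with $\psi=f$. The constant is $\Theta=1$ for odd $d$, and
$$
\Theta=\prod_zf(z)^{2(-1)^{|z|}4^{-d}}\qquad\text{for even }d.
$$
\end{proposition}

\end{document}
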